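\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}

\title[Random diffusion with probability one]{Regularization by random diffusion with probability one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Random diffusion, a linear It\^o noise given by a Fourier multiplier, is known to produce global solutions of several nonlinear equations with high probability, once its intensity is large compared with the data. We show that probability one can be reached, at every intensity, for all smooth data, and with a single Brownian motion. The multiplier is a staircase with very long steps. It can be taken of finite order for equations with an energy inequality and the usual commutator estimate, such as the focusing Schr\"odinger equation of any odd power in any dimension and the surface quasi-geostrophic equation. One staircase of infinite order works for all polynomial equations with an energy inequality, including ill-posed ones. The staircase cannot be replaced by a power: for each $s>0$, an equation in the same class is globally solvable without noise and blows up under the noise $|\nabla|^su\,dW$.
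\end{abstract}

\maketitle

\section{Introduction}

We study nonlinear evolution equations perturbed by a linear It\^o noise,
\begin{equation}\label{spde}
du=\big(Au+F(u)\big)\,dt+Bu\,dW_t,\qquad u(0)=u_0,
\end{equation}
on $\mathbb T^d$ or $\mathbb R^d$. The unknown $u$ may be vector valued, $A$ is a dissipative or dispersive Fourier multiplier, $F$ is the nonlinearity, and $W$ is a real Brownian motion. The operator $B$ is a nonnegative Fourier multiplier. Following \cite{BNSW}, we call the last term a random diffusion.

Our assumptions, stated in Section~\ref{sec:pre}, are a tame estimate \eqref{H1}, which holds for polynomial differential expressions, and an $L^2$ energy inequality \eqref{H2}. For one of the results we add the commutator estimate \eqref{H3} of the classical energy method. All three hold for the nonlinear Schr\"odinger equation (NLS)
\[
i\partial_tu+\Delta u\pm|u|^{2k}u=0,\qquad k,d\ge1,
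\]
and for the Burgers, generalized KdV, surface quasi-geostrophic (SQG), Boussinesq, ideal MHD, Euler and Navier--Stokes equations. Some of these have smooth solutions that blow up, for instance Burgers and the focusing NLS with $kd\geq2$ \cite{Gl}. The first two assumptions also hold for the electron MHD equation without resistivity and for the hydrostatic Euler equations, which are ill-posed in Sobolev spaces \cite{JO,Re}.

The existing global results for random diffusion hold with probability close to one, and the intensity is chosen after the size of the data. We ask whether one fixed random diffusion can give global solutions \emph{almost surely, for all data}. To describe the answer, let $\Lambda=(1-\Delta)^{1/2}$ and set
\begin{equation}\label{stair}
N_0=1,\quad N_{i+1}=\exp(\exp N_i),\quad \Pi_i=\mathbf 1_{[N_i,N_{i+1})}(\Lambda),\quad B=\sum_{i\ge0}\lambda_i\Pi_i .
\end{equation}

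\begin{theorem}\label{thm:intro}
Let $\nu>0$ be arbitrary.
\begin{itemize}
\item (Finite order, Theorem~\ref{thm:global}.) Assume \eqref{H1}, \eqref{H2} and \eqref{H3}. Let $\lambda_i=\nu N_i^s$, so that $0\le B\le\nu\Lambda^s$, where $s$ exceeds the number $s_0$ in \eqref{s0}. For every $u_0\in H^\infty$, equation \eqref{spde} has a unique solution, and with probability one it is smooth for all time.
\item (One noise for all equations, Theorem~\ref{thm:global}.) Let $\lambda_i=\nu N_{i+1}^{\,i}$. The same conclusion holds for every equation satisfying \eqref{H1} and \eqref{H2}.
\item (Powers do not suffice, Theorem~\ref{thm:blowup}.) For each $s>0$ there is an equation satisfying all three assumptions, and globally solvable without noise, for which $B=\nu|\nabla|^s$ causes blowup with positive probability.
\end{itemize}
\end{theorem}

Glatt-Holtz and Vicol \cite{GV} proved that the noise $\nu u\,dW$ gives global smooth solutions of the 3D Euler equations with high probability. The analogous result for NLS is due to Barbu, R\"ockner and Zhang \cite{BRZ}, and to Spitz, Zhang and Zhao \cite{SZZ} in the critical cases. The noise $\nu|\nabla|^su\,dW$ was introduced by Buckmaster, Nahmod, Staffilani and Widmayer \cite{BNSW} for SQG with Gevrey data. Rosenzweig and Staffilani \cite{RS} extended it to active scalars that blow up, and Hu, Lin and Liu \cite{HLL} showed that it also removes the ill-posedness of the hydrostatic Euler equations in certain Gevrey classes. High probability is likewise the conclusion obtained for the 3D Navier--Stokes equations with transport noise \cite{FL,Ag} and with linear noise in one component \cite{BK}.

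General results with probability one are known for \emph{superlinear} noise, whose intensity grows with a strong norm of the solution; see \cite{TW,BMX} for fluid models and \cite{BFMZ} for NLS of arbitrary power. For linear noise, the almost sure results that we know of rely on the structure of a particular equation. An example is the one-dimensional quintic NLS with white noise dispersion \cite{DT}. To our knowledge, Theorem~\ref{thm:intro} is the first almost sure global result for random diffusion, and the first in which a linear noise almost surely prevents blowup for NLS of every odd power.

Our starting point is the mechanism of \cite{HLL}, which goes back to \cite{GV,BNSW}. Conjugation by $e^{-W_tB}$ turns the noise into the dissipation $-\frac12B^2$. On a set of Brownian paths of large probability, this dissipation controls even a nonlinearity that loses derivatives, provided that the solution is small compared with the intensity. The obstacle to large data is that It\^o noise also feeds the energy $\|u\|_{L^2}^2$, at the rate $\|Bu\|_{L^2}^2$. A larger solution reaches frequencies where the noise is stronger, and it can then grow faster. The third part of Theorem~\ref{thm:intro} shows that this feedback can end in a singularity.

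The long steps break the feedback. Below frequency $N_j$ the noise has size at most $\lambda_{j-1}$, so in a fixed time it can raise the energy to about $\exp(C\lambda_{j-1}^2)$. This is negligible compared with $\lambda_j$. Seen from the $j$-th step, therefore, every solution is small, and the conjugation argument applies to that step and to all higher ones. It fails with a probability that tends to zero as $j\to\infty$. Since $j$ is a parameter of the proof and not of the equation, the probability of blowup is zero.

Section~\ref{sec:pre} contains the setting and three estimates for the noise. We prove global well-posedness in Section~\ref{sec:lac} and construct the blowup example in Section~\ref{sec:frac}. Section~\ref{sec:con} discusses what remains open, and Appendix~\ref{app} checks the assumptions for the equations named above.

\section{Preliminaries}\label{sec:pre}

Let $H$ be a closed real subspace of the vector-valued, possibly complex, $L^2$ space on $\mathbb T^d$ or $\mathbb R^d$. We assume that $H$ is invariant under bounded real Borel functions of $\Lambda$. This allows constraints such as incompressibility. For $r\geq0$ put
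\[
\langle f,g\rangle_r=\operatorname{Re}\int\Lambda^rf\cdot\overline{\Lambda^rg}\,dx,\qquad \|f\|_r^2=\langle f,f\rangle_r,
\]
and let $H^r=\{f\in H:\|f\|_r<\infty\}$ and $H^\infty=\bigcap_rH^r$. We write $P_j=\sum_{i<j}\Pi_i$. For $a\ge0$,
\begin{equation}\label{bern}
\|P_jf\|_{r+a}\le N_j^a\|f\|_r,\qquad \|(1-P_j)f\|_r\le N_j^{-a}\|f\|_{r+a}.
\end{equation}

The operator $A:H^\infty\to H^\infty$ is a Fourier multiplier whose matrix symbol grows at most polynomially, and $\langle Af,f\rangle_0\le0$. It commutes with functions of $\Lambda$, so $\langle Af,f\rangle_r\le0$ for all $r$. The map $F:H^\infty\to H^\infty$ satisfies $F(0)=0$. Fix $r_0\ge\mu\ge0$ and $p\ge1$. The following conditions refer to all $r\ge r_0$ and all $y,v\in H^\infty$, with $M=1+\|y\|_{r_0}+\|v\|_{r_0}$:
\begin{align}
\|F(y+v)-F(y)\|_{r-\mu}&\le C_rM^{p-1}\big(\|v\|_r+\|y\|_r\|v\|_{r_0}\big),\tag{H1}\label{H1}\\
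\langle F(y),y\rangle_0&\le C\big(1+\|y\|_0^2\big),\tag{H2}\label{H2}\\
\langle F(y+v)-F(y),v\rangle_r&\le C_rM^{p-1}\big(\|v\|_r+\|y\|_{r+\mu}\|v\|_{r_0}\big)\|v\|_r.\tag{H3}\label{H3}
\end{align}
We associate with these parameters the exponents
\begin{equation}\label{s0}
\kappa=\mu+1+p(r_0+1),\qquad s_0=2\big(\mu+\kappa(p+1)+3\big),\qquad \ell=\mu+2+p\kappa .
\end{equation}

The two staircases are treated together. From now until the end of Section~\ref{sec:lac}, we assume \eqref{H1}, \eqref{H2} and one of the following:
\begin{enumerate}
\item[(I)] \eqref{H3} holds, $K_i=N_i$, and $\lambda_i=\nu K_i^s$ with $s>s_0$;
\item[(II)] $K_i=N_{i+1}$ and $\lambda_i=\nu K_i^{\,i}$.
\end{enumerate}
In both cases $(\lambda_i)$ is nondecreasing, $N_i\le K_i\le N_{i+1}$, and $K_{i+1}=\exp(\exp K_i)$. Hence
\begin{equation}\label{gap}
K_i^{s_0}\le\lambda_i,\qquad \exp(\lambda_i^3)\le K_{i+1}\qquad\text{for all large }i.
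\end{equation}

We work on a filtered probability space satisfying the usual conditions. A \emph{solution} of \eqref{spde} is an adapted process with continuous paths in $H^\infty$ such that $u(0)=u_0$ and
\begin{equation}\label{block}
d\,\Pi_iu=\big(A\Pi_iu+\Pi_iF(u)\big)\,dt+\lambda_i\Pi_iu\,dW_t\qquad\text{for every }i.
\end{equation}
In case (I), $B$ has finite order, and this is the usual It\^o equation in every $H^r$. In case (II), the series $\sum_i\lambda_i\int_0^t\Pi_iu\,dW$ still converges in every $H^r$, because the other terms of \eqref{block} can be summed.

On each step the noise is scalar, so the transformation used in \cite{HLL} can be applied one step at a time. For $0\le t'\le t$ define
\begin{gather*}
G_i(t,t')=\exp\Big(\lambda_i(W_t-W_{t'})-\big(\tfrac12\lambda_i^2-\lambda_i\big)(t-t')\Big),\\
Q_i(t)=G_i(t,0)+\int_0^tG_i(t,t')\,dt'.
\end{gather*}

\begin{lemma}\label{lem:block}
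Let $v$ take values in $\Pi_iH$ and solve $dv=(Av+h)\,dt+\lambda_iv\,dW$, with $h$ continuous and adapted. Suppose that $\langle h,v\rangle_r\le\lambda_i\|v\|_r^2+f\|v\|_r$ on $[0,\tau]$, where $f\ge0$. Then
\[
\|v(t)\|_r\le G_i(t,0)\|v(0)\|_r+\int_0^tG_i(t,t')f(t')\,dt'\qquad\text{for }t\le\tau .
\]
\end{lemma}
\begin{proof}
By It\^o's formula, $U=e^{-\lambda_iW}v$ solves the random equation
\[
\partial_tU=AU-\tfrac12\lambda_i^2U+e^{-\lambda_iW}h .
\]
Thus $\frac12\frac d{dt}\|U\|_r^2\le(\lambda_i-\frac12\lambda_i^2)\|U\|_r^2+e^{-\lambda_iW}f\|U\|_r$. Apply Gronwall's inequality and return to $v$.
\end{proof}

Fix $T>0$. Our good set of paths $\Omega_j$ is the event that, for all $i\ge j$,
\begin{equation}\label{good}
\sup_{0\le t'\le t\le T}G_i(t,t')\le K_{i+1},\qquad \sup_{t\le T}Q_i(t)\le N_i^{1/2},\qquad \int_0^TQ_i\,dt\le\lambda_i^{-1/2}.
\end{equation}
The dissipation appears in the last bound, which is an average in time.

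\begin{lemma}\label{lem:good}
$\PP(\Omega_j)\to1$ as $j\to\infty$.
\end{lemma}
\begin{proof}
We show that almost surely \eqref{good} holds for all large $i$. Write $\lambda=\lambda_i$. There is a finite random variable $\Xi$ with $|W_t-W_{t'}|\le\Xi|t-t'|^{1/4}$ on $[0,T]$. Hence $G_i\le\exp(\lambda(\Xi T^{1/4}+T))$, and the first bound follows from \eqref{gap}.

Let $E(t,t')=\exp(\lambda(W_t-W_{t'})-\frac12\lambda^2(t-t'))$, which has mean one. If $t-t'\ge1/\lambda$, then $\lambda|W_t-W_{t'}|\le\Xi\lambda^{7/4}(t-t')$. So for large $i$,
\begin{equation}\label{Gsplit}
G_i(t,t')\le e\,E(t,t')\mathbf 1_{\{t-t'\le1/\lambda\}}+e^{-\lambda/4}.
\end{equation}
The process $Z(t)=E(t,0)+\int_0^tE(t,t')\,dt'$ solves $dZ=dt+\lambda Z\,dW$. It is a positive submartingale with mean $1+t$. The random variable
\[
I=\int_0^{1/\lambda}E(t,0)\,dt+\int_0^T\!\!\int_{(t-1/\lambda)_+}^tE(t,t')\,dt'\,dt
\]
has mean at most $(1+T)/\lambda$. By the inequalities of Doob and Markov,
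\[
\PP\Big(\sup_{t\le T}Z>N_i^{1/4}\Big)+\PP\big(I>\lambda^{-3/4}\big)\le(1+T)\big(N_i^{-1/4}+\lambda_i^{-1/4}\big).
\]
This is summable in $i$. By the Borel--Cantelli lemma and \eqref{Gsplit}, almost surely for large $i$,
\[
\sup_{t\le T}Q_i\le eN_i^{1/4}+1+T,\qquad \int_0^TQ_i\,dt\le e\lambda^{-3/4}+T(1+T)e^{-\lambda/4}.
\]
These imply the other two bounds.
\end{proof}

At low frequencies we only need to limit the growth caused by the noise. We use a logarithmic Lyapunov function, as in \cite{Kh,BMX}.

\begin{lemma}\label{lem:low}
Let $w$ take values in $P_jH$ and solve $dw=(Aw+h)\,dt+Bw\,dW$, with $h$ continuous and adapted. Let $\delta>0$, and let $\tau\le T$ be a stopping time such that
\[
\langle h,w\rangle_r\le\lambda_{j-1}^2\big(\delta^2+\|w\|_r^2\big)+f\|w\|_r\quad\text{on }[0,\tau],
\]
where $f\geq0$. Outside an event of probability at most $4T\lambda_{j-1}^{-2}$,
\[
\sup_{t\le\tau}\|w\|_r^2\le\big(\delta^2+\|w(0)\|_r^2\big)\exp\Big((3T+1)\lambda_{j-1}^2+\frac1\delta\int_0^\tau f\,dt\Big).
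\]
\end{lemma}
\begin{proof}
The norm of $B$ on $P_jH$ is at most $\lambda=\lambda_{j-1}$. It\^o's formula gives
\[
d\log\big(\delta^2+\|w\|_r^2\big)\le\big(3\lambda^2+f/\delta\big)\,dt+d\mathcal M,
\]
where $\mathcal M$ is a martingale with $d\langle\mathcal M\rangle\le4\lambda^2dt$. By Doob's inequality, $\PP(\sup_{t\le\tau}\mathcal M>\lambda^2)\le4T\lambda^{-2}$.
\end{proof}

\section{Lacunary random diffusion}\label{sec:lac}

We approximate \eqref{spde} by keeping the steps $0,\dots,n$:
\begin{equation}\label{gal}
du^n=\big(Au^n+P_{n+1}F(u^n)\big)\,dt+Bu^n\,dW_t,\qquad u^n(0)=P_{n+1}u_0 .
\end{equation}
All Sobolev norms are equivalent on $P_{n+1}H$. On that space the coefficients are Lipschitz on bounded sets by \eqref{H1}, and $1+\|u\|_0^2$ is a Lyapunov function by \eqref{H2}. So \eqref{gal} has a unique global solution.

\subsection{Uniform bounds}

The next proposition is the main estimate. The loss of derivatives $\ell$ does not depend on $r$.

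\begin{proposition}\label{prop:bound}
Let $r\ge r_0+\ell$ and $T,L_0,\varepsilon>0$. There are $j$ and $L$ such that, whenever $\|u_0\|_r\le L_0$ and $n\ge j$,
\[
\PP\Big(\sup_{t\le T}\|u^n(t)\|_{r-\ell}\le L\Big)\ge1-\varepsilon .
\]
\end{proposition}
\begin{proof}
The constants $C$ below may depend on the equation and on $r,T,L_0$, but not on $i,j,n$. We take $j$ large in terms of these constants and of the noise. Write
\[
u=u^n,\quad v_i=\Pi_iu,\quad y_i=P_iu,\quad \gamma=N_j^{r_0-r},\quad x_i=\gamma\|v_i\|_r\quad(j\le i\le n).
\]
By \eqref{bern},
\begin{equation}\label{norms}
\|v_i\|_{r_0}\le x_i\quad(i\ge j),\qquad \gamma\|y_j\|_r\le\|y_j\|_{r_0}\le N_j^{r_0}\|y_j\|_0 .
\end{equation}

\emph{Step 1: the bootstrap assumptions.} Define
\[
R=\exp(\lambda_{j-1}^3),\qquad b_j=N_j^{r_0}R,\qquad b_{i+1}=N_i^{\mu+1}b_i^{\,p}\quad(i\ge j).
\]
By \eqref{gap}, $b_j\le K_j^{r_0+1}$. If $b_i\le K_i^{r_0+1}$, then $b_{i+1}\le K_i^\kappa\le K_{i+1}$. Hence
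\begin{equation}\label{bsize}
b_{i+1}\le K_i^\kappa\qquad\text{for all }i\ge j.
\end{equation}
Consider the finitely many inequalities
\begin{equation}\label{boot}
\|y_j(t)\|_0\le R,\qquad x_i(t)\le b_{i+1},\qquad \int_0^tx_i\,dt'\le\lambda_i^{-1/2}b_{i+1}\qquad(j\le i\le n).
\end{equation}
They are strict at $t=0$, since $x_i(0)\le L_0$. Let $\tau$ be the minimum of $T$ and the first time at which one of them becomes an equality. Since $b_{i+1}\ge2b_i$, \eqref{norms} gives
\begin{equation}\label{ysize}
\|y_i\|_{r_0}\le2b_i,\qquad \gamma\|y_i\|_r\le2b_i\qquad\text{on }[0,\tau],\quad j\le i\le n+1.
\end{equation}
Steps 2--4 take place on $[0,\tau]$.

\emph{Step 2: higher steps have little effect on lower ones.} Put
\[
D_l=F(y_l+v_l)-F(y_l),\qquad g_i=P_i\big(F(u)-F(y_i)\big)=P_i\sum_{l=i}^nD_l,
\]
with $g_{n+1}=0$. Use \eqref{H1} at the levels $r$ and $r_0$, together with \eqref{norms}, \eqref{boot} and \eqref{ysize}. For $l\geq j$ we get
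\begin{equation}\label{Dl}
\gamma\|D_l\|_{r-\mu}+\|D_l\|_{r_0-\mu}\le Cb_{l+1}^{\,p}x_l .
\end{equation}
The projection $P_i$ recovers $\mu$ derivatives at the cost of a factor $N_i^\mu$, which is at most $K_l^\mu$ for $l\geq i$. By \eqref{boot}, \eqref{bsize}, \eqref{gap} and the definition of $s_0$, for $i\geq j$,
\begin{equation}\label{above}
\int_0^\tau\big(\gamma\|g_i\|_r+\|g_i\|_{r_0}\big)dt\le C\sum_{l\ge i}K_l^{\mu+\kappa(p+1)}\lambda_l^{-1/2}\le C\sum_{l\ge i}K_l^{-3}\le K_i^{-2}.
\end{equation}

\emph{Step 3: the low frequencies.} The process $y_j$ solves
\[
dy_j=\big(Ay_j+P_jF(y_j)+g_j\big)\,dt+By_j\,dW .
\]
By \eqref{H2}, Lemma~\ref{lem:low} applies in $H^0$ with $\delta=1$ and $f=\|g_j\|_0$. In view of \eqref{above}, outside an event of probability at most $4T\lambda_{j-1}^{-2}$ we have
\begin{equation}\label{lowdone}
\sup_{t\le\tau}\|y_j\|_0^2\le(1+L_0^2)\exp\big((3T+1)\lambda_{j-1}^2+1\big)\le R .
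\end{equation}
In particular $\|y_j\|_0\le R/2$.

\emph{Step 4: the high frequencies.} For $j\le i\le n$ we decompose
\[
\Pi_iF(u)=\Pi_i\big(F(y_i)+D_i+g_{i+1}\big).
\]
For the first term, use \eqref{H1} at the level $r+\mu$ with base point $0$. With \eqref{bern} and \eqref{ysize}, this gives
\[
\gamma\|F(y_i)\|_r\le Cb_i^{\,p-1}\gamma\|y_i\|_{r+\mu}\le CN_i^\mu b_i^{\,p}=Cb_{i+1}/N_i .
\]
For the second term we claim that
\begin{equation}\label{self}
\langle D_i,v_i\rangle_r\le CK_i^\mu b_{i+1}^{\,p}\|v_i\|_r^2\le\lambda_i\|v_i\|_r^2 .
\end{equation}
In case (I), the first inequality follows from \eqref{H3}, because
\[
\|y_i\|_{r+\mu}\|v_i\|_{r_0}\le N_i^\mu\|y_i\|_r\,\gamma\|v_i\|_r\le2N_i^\mu b_i\|v_i\|_r .
\]
In case (II), it follows from \eqref{Dl} and $\|v_i\|_{r+\mu}\le N_{i+1}^\mu\|v_i\|_r$. The second inequality follows from \eqref{bsize} and \eqref{gap}.

We can now apply Lemma~\ref{lem:block} with $f=\|F(y_i)\|_r+\|g_{i+1}\|_r$. Recall that $x_i(0)\le L_0$ and $b_{i+1}\ge N_i$. On $\Omega_j$, the first bound in \eqref{good} and \eqref{above} give
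\[
x_i(t)\le C\,\frac{b_{i+1}}{N_i}\,Q_i(t)+K_{i+1}\cdot K_{i+1}^{-2}.
\]
The other two bounds in \eqref{good}, together with \eqref{gap}, yield
\begin{align*}
\sup_{t\le\tau}x_i&\le CN_i^{-1/2}b_{i+1}+K_{i+1}^{-1}\le\tfrac12b_{i+1},\\
\int_0^\tau x_i\,dt&\le CN_i^{-1}\lambda_i^{-1/2}b_{i+1}+TK_{i+1}^{-1}\le\tfrac12\lambda_i^{-1/2}b_{i+1}.
\end{align*}

\emph{Step 5: conclusion.} On the intersection of $\Omega_j$ with the event \eqref{lowdone}, all inequalities in \eqref{boot} are strict at time $\tau$. So $\tau=T$ there. By Lemma~\ref{lem:good} we can fix $j$, independently of $n$, so that this intersection has probability at least $1-\varepsilon$.

For $i>j$, \eqref{bsize} gives $b_i\le K_{i-1}^\kappa\le N_i^\kappa$, and thus $b_{i+1}\le N_i^{\ell-1}$. Therefore $\|v_i\|_{r-\ell}\le N_i^{-\ell}\gamma^{-1}x_i\le\gamma^{-1}N_i^{-1}$. With \eqref{ysize}, we conclude that
\[
\sup_{t\le T}\|u\|_{r-\ell}\le\gamma^{-1}\Big(2b_{j+1}+\sum_{i>j}N_i^{-1}\Big)=:L . \qedhere
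\]
\end{proof}

\subsection{Global existence}

Convergence of the approximations and uniqueness both come from one comparison estimate. Put $r_1=r_0+2\mu+1$.

\begin{proposition}\label{prop:stab}
Let $T,L>0$, and let $j$ be large in terms of $T$ and $L$. Let each of $u,u'$ be either a solution of \eqref{spde} or a solution of \eqref{gal} with $n\ge j$, the data being $u_0$ and $u_0'$. Let $\tau\le T$ be a stopping time such that $\|u\|_{r_1},\|u'\|_{r_1}\le L$ on $[0,\tau]$. Outside an event of probability at most $\PP(\Omega_j^c)+4T\lambda_{j-1}^{-2}$,
\[
\sup_{t\le\tau}\|u-u'\|_{r_0}\le K_j^{1/2}\|u_0-u_0'\|_{r_0}+K_j^{-1/2}+2L/N_j .
\]
\end{proposition}
\begin{proof}
Let $y=P_ju$, $y'=P_ju'$ and $w=y-y'$. Let $g=P_j(F(u)-F(y))$, and define $g'$ in the same way. Then
\[
dw=\big(Aw+P_j(F(y)-F(y'))+g-g'\big)\,dt+Bw\,dW .
\]
By \eqref{H3} in case (I), and by \eqref{H1} and \eqref{bern} in case (II),
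\[
\langle F(y)-F(y'),w\rangle_{r_0}\le C_LK_{j-1}^\mu\|w\|_{r_0}^2\le\lambda_{j-1}^2\|w\|_{r_0}^2\qquad\text{on }[0,\tau].
\]
On the same interval, $\|F(u)\|_{r_0+\mu}\le C_L$. Lemma~\ref{lem:block} therefore gives $\|\Pi_iu(t)\|_{r_0+\mu}\le C_LQ_i(t)$ for $i\geq j$. By \eqref{H1}, on $\Omega_j$,
\[
\int_0^\tau\|g\|_{r_0}\,dt\le C_L\sum_{i\ge j}\int_0^\tau\|\Pi_iu\|_{r_0+\mu}\,dt\le C_L\sum_{i\ge j}\lambda_i^{-1/2}\le\tfrac12K_j^{-1}.
\]
The same holds for $g'$. Apply Lemma~\ref{lem:low} in $H^{r_0}$ with $\delta=K_j^{-1}$ and $f=\|g-g'\|_{r_0}$. By \eqref{gap}, $\exp((3T+1)\lambda_{j-1}^2+1)\le K_j$. So, outside an event of the stated probability,
\[
\sup_{t\le\tau}\|w\|_{r_0}^2\le K_j\big(K_j^{-2}+\|u_0-u_0'\|_{r_0}^2\big).
\]
Finally, $\|(1-P_j)(u-u')\|_{r_0}\le2L/N_j$ by \eqref{bern}.
\end{proof}

\begin{theorem}\label{thm:global}
Assume \eqref{H1}, \eqref{H2}, and either \textup{(I)} or \textup{(II)}, with any $\nu>0$. For every $u_0\in H^\infty$, equation \eqref{spde} has a solution with
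\[
\PP\big(u\in C([0,\infty);H^\infty)\big)=1,
\]
and this solution is pathwise unique. If a sequence of data converges in $H^\infty$, the solutions converge in probability in $C([0,T];H^r)$ for all $T$ and $r$.
\end{theorem}
\begin{proof}
Fix $T,\varepsilon>0$. By Proposition~\ref{prop:bound}, there is $L>\|u_0\|_{r_1}$ such that $\PP(\sup_{t\le T}\|u^n\|_{r_1}\ge L)\le\varepsilon$ for all large $n$. Apply Proposition~\ref{prop:stab} to $u^n$ and $u^{n'}$, stopped when either norm reaches $L$. For large $j$ and $n,n'\ge j$,
\[
\PP\Big(\sup_{t\le T}\|u^n-u^{n'}\|_{r_0}>K_j^{-1/2}+2L/N_j\Big)\le2\varepsilon+\PP(\Omega_j^c)+4T\lambda_{j-1}^{-2}.
\]
Thus $(u^n)$ is Cauchy in probability in $C([0,T];H^{r_0})$. Proposition~\ref{prop:bound} bounds it in probability in every $C([0,T];H^r)$. By interpolation, it converges in probability in all these spaces. The limit $u$ is adapted, and \eqref{H1} allows us to pass to the limit in \eqref{block}. As $T$ is arbitrary, $u$ is a global solution.

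Given two solutions with the same datum, stop them when either $H^{r_1}$ norm reaches $L$, and let $j\to\infty$ in Proposition~\ref{prop:stab}. They agree almost surely up to that time. Letting $L\to\infty$ gives uniqueness.

The bounds of Proposition~\ref{prop:bound} pass to the limit and are uniform on bounded sets of data. For a convergent sequence of data, we use Proposition~\ref{prop:stab}, first fixing $j$ large and then going far along the sequence. This gives convergence in probability in $C([0,T];H^{r_0})$, and interpolation gives the rest.
\end{proof}

\begin{remark}
Finitely many derivatives suffice. By \eqref{H1}, $F$ extends continuously from $H^r$ to $H^{r-\mu}$ for $r\geq r_0$. If $u_0\in H^r$ with $r\ge r_1+\ell+1$, the same proof gives a global solution of \eqref{block} with continuous paths in $H^{r-\ell-1}$. It is unique among those with continuous paths in $H^{r_1}$. Also, \eqref{gap} is needed only for large $i$, so the noise may be switched off on any finite number of initial steps.
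\end{remark}

\begin{remark}\label{rem:energy}
Assumption \eqref{H2} cannot simply be dropped. Take $A=\Delta$ and $F(u)=u^2$ on $\mathbb T^d$, and let $B$ be any real multiplier, with value $\lambda$ at frequency zero. Let $z$ be the spatial mean of $u$, with $z(0)>0$, and let $E_t=\exp(\lambda W_t-\lambda^2t/2)$. Then $\frac d{dt}(z/E)\ge E\,(z/E)^2$. The solution cannot survive the time at which $z(0)\int_0^tE_{t'}\,dt'=1$, and this time is finite with positive probability.
\end{remark}

The energy need not be quadratic, however. We illustrate this with the defocusing wave equation $\partial_t^2\phi-\Delta\phi+\phi+\phi^{q-1}=0$, which may be energy supercritical. In the variables $u=(u^1,u^2)=(\Lambda\phi,\partial_t\phi)$,
\[
Au=(\Lambda u^2,-\Lambda u^1),\qquad F(u)=\big(0,-(\Lambda^{-1}u^1)^{q-1}\big).
\]

\begin{corollary}
For every $d\geq1$ and every even $q\ge4$, the conclusions of Theorem~\ref{thm:global} hold for this system on $\mathbb T^d$, with either staircase.
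\end{corollary}
\begin{proof}
By Lemma~\ref{lem:app}, \eqref{H1} and \eqref{H3} hold with $\mu=0$, $p=q-1$ and $r_0>d/2$. In particular $s_0>2d$. We used \eqref{H2} only to solve \eqref{gal} globally and in Step 3 of Proposition~\ref{prop:bound}. In both places we now use
\[
\mathcal E(u)=1+\|u\|_0^2+\tfrac2q\|\Lambda^{-1}u^1\|_{L^q}^q .
\]
This functional is conserved by $\partial_ty=Ay+P_jF(y)$ on $P_jH$. On that space
\[
B=\lambda_{j-1}-\sum_{l=1}^{j-1}(\lambda_l-\lambda_{l-1})P_l,
\]
and $P_l$ has norm at most $CN_l^d$ on $L^q(\mathbb T^d)$. So $B$ has norm at most $C\tilde\lambda$ in both $L^2$ and $L^q$, where $\tilde\lambda=\lambda_{j-1}N_{j-1}^d$. By It\^o's formula and H\"older's inequality,
\[
d\log\mathcal E(y_j)\le C\big(\tilde\lambda^2+\|g_j\|_{r_0}\big)\,dt+d\mathcal M,\qquad d\langle\mathcal M\rangle\le C\tilde\lambda^2dt .
\]
With $j=n+1$, where $g_j=0$, this shows that \eqref{gal} does not explode. For Step 3, note that $\mathcal E(P_ju_0)\le C$, and that $\tilde\lambda^2=o(\lambda_{j-1}^3)$ by \eqref{gap}. Doob's inequality and \eqref{above} then give $\sup_{t\le\tau}\mathcal E(y_j)\le R$ outside an event of probability $O(\tilde\lambda^{-2})$. This replaces \eqref{lowdone}.
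\end{proof}

\section{Fractional random diffusion}\label{sec:frac}

We now show that Theorem~\ref{thm:global} fails for the multiplier $B=\nu|\nabla|^s$, however large $s$ is. The nonlinearity will conserve energy. Its only role is to keep a quarter of the energy at frequencies where the noise has size comparable to $\log\|u\|_0$.

\begin{theorem}\label{thm:blowup}
Let $s,\nu>0$, $H=L^2(\mathbb T;\mathbb R)$ and $A=0$. There is a map $F$ satisfying \eqref{H1} and \eqref{H3} with $r_0=\mu=0$ and $p=2$, and satisfying $\langle F(u),u\rangle_0=0$, with the following properties. Without noise, all smooth solutions are global. With $B=\nu|\nabla|^s$, for every $\varepsilon>0$ there is a trigonometric polynomial $u_0$ for which the $L^2$ norm of the solution becomes unbounded in finite time with probability at least $1-\varepsilon$.
\end{theorem}
\begin{proof}
We omit the subscript $0$ from norms and inner products. Constants may depend on $s$ and $\nu$.

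\emph{Step 1: the equation.} Take $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $e_*$ be the positive constant function of norm one. For $n\geq0$, let $e_n$ be the normalization of $\cos(k_nx)$, where $k_n=\lceil2^{n/s}\rceil+n$. These functions are orthonormal eigenfunctions of $B$. We have $Be_*=0$, and the eigenvalue of $e_n$ is comparable to $2^n$. Choose $0\le\chi\in C_c^\infty(-1,1)$ with $\sum_{n\in\mathbb Z}\chi(\cdot-n)^2=1$. For $\rho\ge1$ define the unit vector
\[
\theta(\rho)=\tfrac{\sqrt3}2e_*+\tfrac12\sum_{n\ge0}\chi(\log_2\rho-n)\,e_n .
\]
Let $\omega\ge0$ be smooth, with $\omega(\rho)=0$ for $\rho\le1$ and $\omega(\rho)=\rho^3$ for $\rho\ge2$. Write
\[
\rho=\log\|u\|,\qquad \hat u=u/\|u\|,\qquad \alpha=\langle\hat u,\theta(\rho)\rangle,
\]
and set
\[
F(u)=\omega(\rho)\big(\|u\|\,\theta(\rho)-\alpha u\big),
\]
with $F(u)=0$ when $\|u\|\le e$. Then $\langle F(u),u\rangle=0$.

The $H^r$ norms of $\theta$ and $\theta'$ are at most $C_r\rho^{r/s}$. Hence $F(u)=F_1(u)-F_2(u)u$, where $F_1:H\to H^r$ and $F_2:H\to\mathbb R$ are $C^1$, and $F_2$, $DF_1$, $DF_2$ are bounded by $C_r(1+\|u\|)$. This gives \eqref{H1} with $r_0=\mu=0$ and $p=2$, and \eqref{H3} follows by Cauchy--Schwarz. Without noise, $\|u\|$ is conserved and $\frac d{dt}\|u\|_r\le C\|u\|_r$, so smooth solutions are global.

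\emph{Step 2: the solution.} Let $u_0=e^{\rho_0}\theta(\rho_0)$ with $\rho_0$ large, and write $\rho_t^*=\sup_{t'\le t}\rho_{t'}$. The coordinate $z$ of a solution along a real Fourier mode $\psi$, with $B\psi=\lambda \psi$, satisfies
\[
dz=\omega\big(\|u\|\langle\theta,\psi\rangle-\alpha z\big)\,dt+\lambda z\,dW .
\]
By variation of constants, $u(t)$ lies in the span $V_t$ of $e_*$ and those $e_n$ with $2^{n-1}\le\rho_t^*$, and its coordinates are nonnegative. In particular $0\le\alpha\le1$. Until $\rho$ reaches any given level, the equation is a finite-dimensional SDE with smooth coefficients. So there is a unique maximal solution, and $\rho^*_t\to\infty$ as $t$ approaches its lifetime $\zeta$ if $\zeta<\infty$.

Let $\tau$ be the minimum of $\zeta$ and the first time at which $\rho_t=\rho_t^*/2$. Before $\tau$ we have $\rho\ge\rho_0/2$, and $B$ has norm at most $C\rho$ on $V_t$.

\emph{Step 3: a drift estimate.} By It\^o's formula,
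\[
d\rho=\Psi(\hat u)\,dt+\langle B\hat u,\hat u\rangle\,dW,\qquad \Psi(f)=\tfrac12\|Bf\|^2-\langle Bf,f\rangle^2 .
\]
The nonconstant part of $\theta$ has norm $1/2$. Thus $\langle B\theta,\theta\rangle^2\le\frac14\|B\theta\|^2$, and
\[
\Psi(\theta)\ge\tfrac14\|B\theta\|^2\ge c_1\rho^2
\]
for some $c_1>0$. Before $\tau$, the function $\Psi$ has Lipschitz constant at most $C\rho^2$ on the unit ball of $V_t$. Since $\|\hat u-\theta\|^2=2(1-\alpha)\le2(1-\alpha^2)$, we get
\[
\Psi(\hat u)\ge c_1\rho^2-C\rho^2\sqrt{1-\alpha^2}.
\]
As a function of $u$, $\alpha$ has first and second derivatives bounded by $C\|u\|^{-1}$ and $C\|u\|^{-2}$. Its derivative in the direction $F(u)$ equals $\omega(1-\alpha^2)$, because $F(u)\perp u$. So before $\tau$, the process $\alpha$ has drift at least $\rho^3(1-\alpha^2)-C\rho^2$ and diffusion coefficient at most $C\rho$ in absolute value.

Put $Y=\rho+\delta\alpha$ with $0<\delta\le1$, and write $dY=a\,dt+\sigma\,dW$. Before $\tau$ we have $|\sigma|\le C\rho$ and
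\[
a\ge c_1\rho^2-C\delta\rho^2-C\rho^2\sqrt{1-\alpha^2}+\delta\rho^3(1-\alpha^2)\ge c_1\rho^2-C\delta\rho^2-\frac{C^2\rho}{4\delta}.
\]
Fix $\delta$ small and then take $\rho_0$ large. This gives $a\ge c_1\rho^2/2$.

\emph{Step 4: blowup.} For large $\rho_0$, the drift of the positive process $1/Y$ is
\[
-a/Y^2+\sigma^2/Y^3\le-c_2<0
\]
before $\tau$. Localizing and taking expectations gives $\EE\tau\le1/(c_2Y_0)$, so $\tau<\infty$ almost surely.

Next, $e^{-\beta Y}$ is a positive local supermartingale before $\tau$, for some $\beta>0$ independent of $\rho_0$. Suppose that $\tau<\zeta$, and let $k\ge0$ be the integer with $\rho_0+k\le\rho_\tau^*<\rho_0+k+1$. Between the first time $\rho$ equals $\rho_0+k$ and the time $\tau$, the process $Y$ falls from at least $\rho_0+k$ to at most $(\rho_0+k+3)/2$. The maximal inequality for positive supermartingales gives
\[
\PP(\tau<\zeta)\le\sum_{k\ge0}e^{-\beta(\rho_0+k-3)/2},
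\]
which is at most $\varepsilon$ for large $\rho_0$. Hence $\zeta=\tau<\infty$ with probability at least $1-\varepsilon$.
\end{proof}

\begin{remark}
For this equation $s_0=24$. When $s>24$, the noise $\nu|\nabla|^s$ causes blowup, while the staircase \textup{(I)} of the same order almost surely does not.
\end{remark}

\section{Conclusion}\label{sec:con}

We have shown that a linear noise, driven by one Brownian motion and independent of the data, can make global well-posedness an almost sure property. Apart from estimates of the kind used for local existence, the only input is an energy inequality. The high frequencies are controlled by the dissipation hidden in the It\^o noise. The long steps keep the energy supplied by the same noise below the level that the next step can absorb.

The noise was designed for this purpose and is not derived from a physical model. The threshold $s_0$ is large, and we have not tried to optimize it. Theorem~\ref{thm:blowup} rules out a general theorem for $\nu|\nabla|^s$, but its nonlinearity is artificial, and it does not decide what that noise does to a particular equation such as SQG. Our result also leaves out the aggregation equations of \cite{RS}, which do not satisfy \eqref{H2}. Finally, it would be interesting to know whether a multiplier of finite order can give almost sure global solutions for the ill-posed equations covered by case (II).

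\appendix
\section{Nonlinear estimates}\label{app}

In this appendix $\|\cdot\|_r$ also denotes the Sobolev norm of functions outside $H$. We use the estimates of Kato and Ponce \cite{KP}, valid for $r>0$ on $\mathbb R^d$ and $\mathbb T^d$:
\begin{align}
\|fg\|_r&\le C_r\big(\|f\|_{L^\infty}\|g\|_r+\|f\|_r\|g\|_{L^\infty}\big),\label{prod}\\
\|\Lambda^r(fg)-f\Lambda^rg\|_0&\le C_r\big(\|\nabla f\|_{L^\infty}\|g\|_{r-1}+\|f\|_r\|g\|_{L^\infty}\big).\label{comm}
\end{align}
A real-linear operator $L$ has order $m\geq0$ if $\|Lf\|_r\le C_r\|f\|_{r+m}$ for all $r\geq0$. A \emph{polynomial of degree $p$ and order $\mu$} is a finite sum of terms $L_0(L_1u\cdots L_ku)$ with $1\le k\le p$. Here $L_1,\dots,L_k$ are scalar valued of order $\mu'$, the operator $L_0$ has order $\mu''$, and $\mu'+\mu''=\mu$. The orthogonal projection $\mathcal P$ onto $H$ commutes with $\Lambda$, so it has order zero.

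\begin{lemma}\label{lem:app}
\begin{enumerate}
\item[(i)] A polynomial of degree $p$ and order $\mu$ satisfies \eqref{H1} for any $r_0>d/2+\mu$. If $\mu=0$, it also satisfies \eqref{H3}.
\item[(ii)] Let $F(u)=-\mathcal P\big(a^l(u)\cdot\nabla u^l\big)_l$, where $l$ labels the components of $u$, and each $a^l(u)$ is a real vector field that is a polynomial of degree $p-1$ and order zero. Then \eqref{H1} and \eqref{H3} hold with $\mu=1$ and any $r_0>d/2+1$. This remains true after adding to $F$ a polynomial of degree $p$ and order zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The difference $F(y+v)-F(y)$ is a sum of terms $L_0(L_1f_1\cdots L_kf_k)$, where each $f_m$ is $y$ or $v$ and at least one is $v$. By \eqref{prod} and the Sobolev embedding, the $H^{r-\mu}$ norm of such a term is at most
\[
C\sum_m\|f_m\|_r\prod_{m'\ne m}\|f_{m'}\|_{r_0}.
\]
This gives \eqref{H1}. If $\mu=0$, then \eqref{H3} follows by Cauchy--Schwarz.

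(ii) Condition \eqref{H1} follows from (i). For \eqref{H3}, we drop the index $l$ and write
\[
F(y+v)-F(y)=-\mathcal P\big(a(y+v)\cdot\nabla v+(a(y+v)-a(y))\cdot\nabla y\big).
\]
Let $a=a(y+v)$. By (i), $\|\nabla a\|_{L^\infty}\le CM^{p-1}$ and $\|a\|_r\le CM^{p-2}(\|y\|_r+\|v\|_r)$. Integration by parts and \eqref{comm} give
\begin{align*}
|\langle a\cdot\nabla v,v\rangle_r|&\le C\big(\|\nabla a\|_{L^\infty}\|v\|_r+\|a\|_r\|v\|_{r_0}\big)\|v\|_r\\
&\le CM^{p-1}\big(\|v\|_r+\|y\|_r\|v\|_{r_0}\big)\|v\|_r .
\end{align*}
By \eqref{prod} and (i), the other term has $H^r$ norm at most $CM^{p-1}(\|v\|_r+\|y\|_{r+1}\|v\|_{r_0})$. The last assertion follows from (i).
\end{proof}

For NLS, $A=i\Delta$ and $F(u)=\pm i|u|^{2k}u$ is a polynomial of order zero. Part (ii) covers the Burgers and generalized KdV equations, where $a=u^k$ and $d=1$. It covers SQG, where $a=\nabla^\perp|\nabla|^{-1}u$. It also covers the Euler, Navier--Stokes and Boussinesq equations, and ideal MHD in Els\"asser variables. In each of these cases $\langle F(u),u\rangle_0=0$, except for the Boussinesq buoyancy term, which contributes at most $C\|u\|_0^2$. So case (I) applies.

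Part (i) covers electron MHD, where $F(u)=-\nabla\times((\nabla\times u)\times u)$. It also covers the hydrostatic Euler equations on $\mathbb T^3$ in the symmetry class of \cite{HLL}, where the vertical velocity is a Fourier multiplier of order one applied to $u$. Both satisfy $\langle F(u),u\rangle_0=0$, so case (II) applies.

\begin{thebibliography}{99}

\bibitem{Ag} A.~Agresti, \emph{On the absence of blow-up in the 3D Navier--Stokes equations with transport noise}, arXiv:2607.15140, 2026.

\bibitem{BMX} M.~Bagnara, M.~Maurelli and F.~Xu, \emph{No blow-up by nonlinear It\^o noise for the Euler equations}, Electron. J. Probab. 30 (2025), no.~81.

\bibitem{BRZ} V.~Barbu, M.~R\"ockner and D.~Zhang, \emph{Stochastic nonlinear Schr\"odinger equations: no blow-up in the non-conservative case}, J. Differential Equations 263 (2017).

\bibitem{BK} F.~Brandt and I.~Kukavica, \emph{Regularizing the Navier--Stokes equations by one noise component}, arXiv:2611.02557, 2026.

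\bibitem{BFMZ} Z.~Brze\'zniak, B.~Ferrario, M.~Maurelli and M.~Zanella, \emph{Global well posedness and ergodic results in regular Sobolev spaces for the nonlinear Schr\"odinger equation with multiplicative noise and arbitrary power of the nonlinearity}, Discrete Contin. Dyn. Syst. (2025).

\bibitem{BNSW} T.~Buckmaster, A.~Nahmod, G.~Staffilani and K.~Widmayer, \emph{The surface quasi-geostrophic equation with random diffusion}, Int. Math. Res. Not. 2020, no.~23, 9370--9385.

\bibitem{DT} A.~Debussche and Y.~Tsutsumi, \emph{1D quintic nonlinear Schr\"odinger equation with white noise dispersion}, J. Math. Pures Appl. 96 (2011), 363--376.

\bibitem{FL} F.~Flandoli and D.~Luo, \emph{High mode transport noise improves vorticity blow-up control in 3D Navier--Stokes equations}, Probab. Theory Related Fields 180 (2021), 309--363.

\bibitem{Gl} R.~T.~Glassey, \emph{On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations}, J. Math. Phys. 18 (1977), 1794--1797.

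\bibitem{GV} N.~Glatt-Holtz and V.~Vicol, \emph{Local and global existence of smooth solutions for the stochastic Euler equations with multiplicative noise}, Ann. Probab. 42 (2014), 80--145.

\bibitem{HLL} R.~Hu, Q.~Lin and R.~Liu, \emph{Regularization by noise for the inviscid primitive equations}, arXiv preprint, July 2024.

\bibitem{JO} I.-J.~Jeong and S.-J.~Oh, \emph{On the Cauchy problem for the Hall and electron magnetohydrodynamic equations without resistivity I: illposedness near degenerate stationary solutions}, Ann. PDE 8 (2022).

\bibitem{KP} T.~Kato and G.~Ponce, \emph{Commutator estimates and the Euler and Navier--Stokes equations}, Comm. Pure Appl. Math. 41 (1988), 891--907.

\bibitem{Kh} R.~Khasminskii, \emph{Stochastic Stability of Differential Equations}, 2nd ed., Springer, 2012.

\bibitem{Re} M.~Renardy, \emph{Ill-posedness of the hydrostatic Euler and Navier--Stokes equations}, Arch. Ration. Mech. Anal. 194 (2009), 877--886.

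\bibitem{RS} M.~Rosenzweig and G.~Staffilani, \emph{Global solutions of aggregation equations and other flows with random diffusion}, Probab. Theory Related Fields 185 (2023), 1219--1262.

\bibitem{SZZ} M.~Spitz, D.~Zhang and Z.~Zhao, \emph{Regularization by noise for the energy- and mass-critical nonlinear Schr\"odinger equations}, arXiv:2505.05421, 2025.

\bibitem{TW} H.~Tang and F.-Y.~Wang, \emph{A general framework for solving singular SPDEs with applications to fluid models driven by pseudo-differential noise}, arXiv preprint, 2022.

\end{thebibliography}
\end{document}
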